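\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\td}{\mathfrak{t}^*}
\newcommand{\We}{\widetilde{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RHom}{\operatorname{RHom}}

\title{Morita Rigidity of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a connected reductive group over an algebraically closed field of characteristic zero is determined, among all connected affine algebraic groups, by its $2$-category of categorical representations. No fiber functor or tensor product is needed. In fact, the monoidal category of conjugation equivariant $\D$-modules already determines the group. As applications, we show that:
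\begin{enumerate}
\item the Morita class of the Hecke category, or of the category of Harish-Chandra bimodules, determines the group, and
\item over any field of characteristic zero, two adjoint groups have equivalent $2$-categories of representations if and only if they are inner forms of each other.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Results}
Let $k$ be an algebraically closed field of characteristic zero and let $G$ be an affine algebraic group over $k$. A \emph{categorical representation} of $G$ is a DG category with an action of the category $\D(G)$ of $\D$-modules on $G$ under convolution. These form a $2$-category $G\text{-mod}$.

\begin{Definition}
Two affine algebraic groups $G$ and $H$ are \emph{Morita equivalent} if there is an equivalence $G\text{-mod} \simeq H\text{-mod}$ which is linear over the $2$-category of DG categories.
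\end{Definition}

We solve the Morita equivalence problem for connected reductive groups. The invariant we use is the Drinfeld center of $\D(G)$, that is, the category of endomorphisms of the identity of $G\text{-mod}$. This is the category
\[\ZZ_G := \D(G)^G\]
of conjugation equivariant $\D$-modules under convolution. A Morita equivalence induces a monoidal equivalence of centers.

\begin{Theorem}\label{main}
Let $G$ be a connected reductive group and let $H$ be any connected affine algebraic group. If $\ZZ_G \simeq \ZZ_H$ as monoidal DG categories, then $G \cong H$. In particular, $G$ and $H$ are Morita equivalent if and only if they are isomorphic.
\end{Theorem}

The equivalence is not assumed to respect the braiding, the $t$-structure, or holonomicity.

The category $\D(G)$ is Morita equivalent to the category $\HC_G$ of Harish-Chandra bimodules \cite{Ber}. For reductive $G$ it is also Morita equivalent to the Hecke category $\D(N\backslash G/N)$, where $N$ is a maximal unipotent subgroup \cite{BZGO}. Theorem \ref{main} therefore gives:

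\begin{Corollary}
A connected reductive group $G$ is determined up to isomorphism by the Morita class of either of the monoidal categories $\HC_G$ and $\D(N\backslash G/N)$.
\end{Corollary}

\subsection{Motivation and Survey of Known Results}
For ordinary representations the analogous problem is well understood. A connected reductive group is determined by the Grothendieck semiring of $\mathrm{Rep}(G)$; see \cite[Theorem 1.2]{KLV}, and the earlier proofs of McMullen and Handelman cited there. This uses the tensor product of representations, since the underlying semisimple category retains almost no information.

For finite groups the categorical statement is false. Etingof and Gelaki \cite{EG} give nonisomorphic finite groups with monoidally equivalent categories of representations. For finite $G$ the categories $\D(G)$ and $\mathrm{Rep}(G)$ are Morita equivalent, so these groups are Morita equivalent.

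There is also a reason to look for coincidences among connected groups. Ben-Zvi and Nadler \cite{BZN} introduce a variant of $G\text{-mod}$, the \emph{potent} categorical representations, and conjecture that it is unchanged when $G$ is replaced by its Langlands dual $G^\vee$. By Theorem \ref{main}, the $2$-categories $G\text{-mod}$ and $G^\vee\text{-mod}$ themselves are equivalent only if $G \cong G^\vee$.

The closest earlier results pass from the root datum to the $2$-category. Let $X$ be the character lattice of a maximal torus, let $W$ be the Weyl group, and let $\We := X \rtimes W$ act on the dual Cartan subalgebra $\td$. Ben-Zvi and Gunningham \cite{BZG} study the spectral decomposition of categorical representations over the quotient of $\td$ by $\We$. Gannon \cite{Gan} describes the nondegenerate categorical representations in terms of the root datum. At a fixed central character, the relation between equivariant $\D$-modules and the center of Harish-Chandra bimodules is studied in \cite{BFO}. We know of no earlier result recovering the root datum from the $2$-category.

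We take from \cite{BZG} and \cite{Gan} the principle that $\We$-orbits in $\td$ are the central characters of categorical representations. The difficulty is that these orbits are defined through the center of the enveloping algebra, which an abstract equivalence has no evident reason to preserve.

\subsection{Recovering the Root Datum}
Fix an algebraically closed field $\Omega$ of uncountable transcendence degree over $k$. To the orbit $[x]$ of a point $x \in \td(\Omega)$ we attach an idempotent $e_x$ in the extension of scalars of $\ZZ_G$ to $\Omega$. We show that these idempotents are intrinsic.

\begin{Theorem}\label{points}
Let $G$ and $H$ be connected reductive groups and let $F: \ZZ_G \to \ZZ_H$ be a monoidal equivalence.
\begin{enumerate}
\item There is a unique bijection
\[\varphi: \td_G(\Omega)/\We_G \longrightarrow \td_H(\Omega)/\We_H\]
such that $F(e_x) \simeq e_y$ whenever $\varphi[x] = [y]$.
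\item If $G$ has rank at least two, then $\varphi$ is induced by an affine linear isomorphism $\td_G \to \td_H$ over $k$ whose linear part is an isomorphism of root data.
\end{enumerate}
\end{Theorem}

The main input is a form of Schur's lemma (Proposition \ref{schur}): central objects act by scalars on the simple module over the Goldie quotient ring of any prime factor of the enveloping algebra. This forces $F$ to preserve fields of definition of central characters up to algebraic closure. Equivariance under $\Aut(\Omega/k)$ then recovers the action of $\We$ on $\td$. That action is not yet enough.

\begin{Example}
For both $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$, the lattice $X$ is $\Z^n$ and $W$ is the group of signed permutations. The two groups thus have the same pair $(\td, \We)$.
\end{Example}

The missing datum is the arrangement of hyperplanes $\langle x, \alpha^\vee\rangle \in \Z$. We detect it through zero divisors for convolution (Proposition \ref{zerodiv}).

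\subsection{Generalization to Nonclosed Fields}
The construction is compatible with Galois descent.

\begin{Theorem}\label{forms}
Let $k_0$ be a field of characteristic zero. Let $G$ be a connected reductive group and $H$ a connected affine algebraic group over $k_0$. If there is a $k_0$-linear monoidal equivalence $\ZZ_G \simeq \ZZ_H$, then $H$ is an inner form of $G$. If $G$ is adjoint, then conversely every inner form of $G$ is Morita equivalent to $G$.
\end{Theorem}

We do not decide which inner forms are Morita equivalent when $G$ has nontrivial center.

\subsection{Outline of Paper}
Section \ref{prelim} recalls the results we use and constructs central idempotents. Section \ref{primes} studies central objects at prime ideals of the enveloping algebra. Section \ref{chars} establishes the properties of the idempotents $e_x$. The three theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

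\subsection{Conventions}
DG categories are presentable and functors preserve colimits, as in \cite{GR}. A \emph{localizing} subcategory is a full subcategory closed under shifts and colimits. Until Section \ref{reductivecase}, $G$ is any connected affine algebraic group over $k$.

For a field $K \supseteq k$, a subscript $K$ denotes extension of scalars. We use the same letter for an object or functor and for its extension of scalars. A subfield of $\Omega$ is \emph{small} if it contains $k$ and has finite transcendence degree over $k$. An $\Omega$-point of an irreducible $k$-variety is \emph{generic} if it lies on no proper closed $k$-subvariety. The group $\Aut(\Omega/k)$ permutes the generic points transitively. It also acts on $\ZZ_{G,\Omega}$, and this action commutes with every functor defined over $k$.

\subsection{Reminder on Harish-Chandra Bimodules}
Let $U$ be the enveloping algebra of $\mathrm{Lie}(G)$ over the field in use. A \emph{Harish-Chandra bimodule} is a $U$-bimodule whose adjoint action integrates to a rational action of $G$. Since $G$ is connected, every subbimodule is again of this kind. The derived category $\HC_G$ of such bimodules is monoidal. We write $\star$ for the derived tensor product over $U$, both for bimodules and for one-sided modules.

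A finite dimensional representation $V$ gives a bimodule $V \otimes U$, with $(V \otimes U) \star N \simeq V \otimes N$. These bimodules are dualizable and compactly generate $\HC_G$, so $\HC_G$ is rigid. Every finitely generated Harish-Chandra bimodule is compact. Indeed, it has a resolution by bimodules $V \otimes U$, and both $U$-modules and representations of $G$ have finite cohomological dimension.

We use two standard facts.
\begin{enumerate}
\item[(H1)] The Morita equivalence between $\D(G)$ and $\HC_G$ identifies $\ZZ_G$ with the category of $\HC_G$-bimodule endofunctors of $\HC_G$; see \cite{Ber} and \cite{BZG}. The resulting monoidal functor $\ZZ_G \to \HC_G$ takes global sections on $G$, with $U$ acting on the two sides by invariant vector fields. It is conservative and commutes with taking cohomology. The unit $\one$ is the delta module at the identity, and it is sent to $U$.
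\item[(H2)] Compact objects of $\ZZ_G$ have bounded cohomology \cite{DG}.
\end{enumerate}
Both persist after extension of scalars. We write $\star$ for convolution as well, and use the same letter for an object of $\ZZ_G$ and its underlying complex of bimodules.

For $M \in \ZZ_G$ and $B \in \HC_G$ we have $M \star B \simeq B \star M$. Hence, for any two-sided ideal $I \subseteq U$,
\begin{equation}\label{kill}
M \star (U/I) = 0 \quad \Longrightarrow \quad M \star N = 0 \ \text{ and } \ N' \star M = 0
\end{equation}
for all left $U/I$-modules $N$ and all right $U/I$-modules $N'$.

\subsection{Reminder on Central Characters}
Let $\mathfrak{u}$ be the Lie algebra of the unipotent radical of $G$. Let $L$ be the reductive quotient of $G$ and $\mathfrak{l}$ its Lie algebra. The symbols $X$, $W$, $\td$ and $\We$, and the words \emph{root} and \emph{rank}, always refer to $L$. Note that $\We$ is countable.

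Let $Z$ be the center of $U(\mathfrak{l})$. We identify it with $\mathcal{O}(\td)^W$ in such a way that the Verma module $\Delta(x)$ of highest weight $x - \rho$ has central character $x$. For $x \in \td(\Omega)$, let $\m_x \subset Z_\Omega$ be the corresponding maximal ideal and put
\[R_x := U(\mathfrak{l})_\Omega/\m_x U(\mathfrak{l})_\Omega.\]
This is a quotient of $U$, defined over $k(x)$. A root $\alpha$ is \emph{integral} for $x$ if $\langle x, \alpha^\vee \rangle \in \Z$. We recall:
\begin{enumerate}
\item[(U1)] The algebra $U(\mathfrak{l})$ is free over $Z$, and $R_x$ is a domain \cite[Chapter 8]{Dix}.
\item[(U2)] If $N$ is an $R_x$-module and $E$ is a finite dimensional semisimple $\mathfrak{l}$-module, then $E \otimes N$ is killed by a finite product of ideals $\m_{x+\nu}$, with $\nu$ running over weights of $E$ \cite{Kos}.
\item[(U3)] The ring $R_x$ has finitely many prime ideals. It is simple if no root is integral for $x$; see \cite[Chapter 8]{Dix} and \cite{Duf}.
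\end{enumerate}

\subsection{Central Idempotents}
The following construction is the usual one for tensor idempotents; compare \cite{BF} and \cite{BD}.

\begin{Lemma}\label{idem}
Let $\mathcal{S}$ be a set of finitely generated Harish-Chandra bimodules over a field $K \supseteq k$. Let $\mathcal{I} \subseteq \HC_{G,K}$ be the localizing subcategory generated by the objects
\[(V \otimes U) \star B \star (V' \otimes U), \qquad B \in \mathcal{S}.\]
There is an exact triangle $e_\mathcal{S} \to \one \to f_\mathcal{S}$ in $\ZZ_{G,K}$, compatible with extensions and automorphisms of $K$, with the following properties.
\begin{enumerate}
\item The complex underlying $e_\mathcal{S}$ lies in $\mathcal{I}$, and $f_\mathcal{S} \star C = 0$ for all $C \in \mathcal{I}$. In particular $e_\mathcal{S} \star f_\mathcal{S} = 0$.
\item For $M \in \ZZ_{G,K}$, we have $e_\mathcal{S} \star M = 0$ if and only if $M \star B = 0$ for all $B \in \mathcal{S}$.
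\item The object $e_\mathcal{S}$ lies in the localizing subcategory generated by the compact objects $c \in \ZZ_{G,K}$ with $c \simeq e_\mathcal{S} \star c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The subcategory $\mathcal{I}$ is a two-sided ideal generated by compact objects, so its inclusion $i$ has a continuous right adjoint $i^R$. By rigidity, $i^R$ is a functor of bimodule categories \cite[Chapter 1, Section 9.3]{GR}. Define $e = e_\mathcal{S} := i \circ i^R$, which is an object of $\ZZ_{G,K}$ by (H1), and let $f = f_\mathcal{S}$ be the cofiber of the counit. This gives (1) and the compatibility with change of field.

For (2), the objects $C$ with $M \star C = 0$ form a localizing two-sided ideal, because $M$ is central. If this ideal contains $\mathcal{S}$, it contains $e$. If it contains $e$, it contains $B \simeq e \star B$ for each $B \in \mathcal{S}$.

For (3), note that the forgetful functor $\ZZ_{G,K} \to \HC_{G,K}$ is precomposition with the multiplication functor of $\HC_{G,K}$. By rigidity, multiplication has a continuous right adjoint which is a functor of bimodule categories. Precomposition with it is a left adjoint $\mathrm{ind}$ to the forgetful functor.

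Let $C \in \mathcal{I}$ be compact. Then $c := \mathrm{ind}(C)$ is compact, and
\[\RHom(c, f \star c) \simeq \RHom(C, f \star c) = 0.\]
So $c$ is a retract of $e \star c$, whence $f \star c = 0$. If $M \simeq e \star M$ is right orthogonal to all such $c$, then its underlying complex lies in $\mathcal{I}$ and is right orthogonal to $\mathcal{I}$, so $M = 0$. These objects $c$ therefore generate $e \star \ZZ_{G,K}$.
\end{proof}

\section{Central Objects at Prime Ideals}\label{primes}
In this section we work over $\Omega$. For a prime ideal $P \subset U$, put $R := U/P$ and let $Q$ be its Goldie quotient ring. The ring $Q$ is simple Artinian and flat over $R$. We write $S_P$ for its simple left module. To say that an $R$-module \emph{is a $Q$-module} means that the regular elements of $R$ act bijectively.

\subsection{Torsion in Bimodules}
We begin with a standard consequence of the left-right symmetry of Gelfand--Kirillov dimension, which goes back to Borho; see \cite[Chapter 5]{KL}.

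\begin{Lemma}\label{torsion}
Let $B$ be a Harish-Chandra bimodule with $PB = BP = 0$.
\begin{enumerate}
\item The left $R$-module $B \otimes_R Q$ is a $Q$-module.
\item If $B$ is finitely generated and $B \otimes_R Q = 0$, then the left annihilator of $B$ strictly contains $P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $B$ is generated by a finite dimensional $G$-stable subspace $V$. Then $U_n V = V U_n$ for the standard filtration of $U$. So $B$ is finitely generated on each side, with the same Gelfand--Kirillov dimension on both. The same holds for its subbimodules.

A finitely generated $R$-module is torsion exactly when its dimension is less than that of $R$. The left and right torsion submodules of $B$ are subbimodules, so they coincide. Call this subbimodule $T$.

A regular element of $R$ acts injectively on the left of $(B/T) \otimes_R Q = B \otimes_R Q$. This right $Q$-module has finite length, so the action is bijective. This proves (1).

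In (2) we have $B = T$. By the Ore condition, one regular element kills, on the left, a finite set of generators of $B$ as a right module. It then kills $B$.
\end{proof}

\subsection{Schur's Lemma for Central Objects}

\begin{Proposition}\label{schur}
For every $M \in \ZZ_{G,\Omega}$, the complex of left $U$-modules $M \star S_P$ is isomorphic to a direct sum of shifts of $S_P$. In particular, if $M \star S_P \neq 0$ and $M' \star S_P \neq 0$, then $M' \star M \star S_P \neq 0$.
\end{Proposition}

\begin{proof}
Let $Y$ be a complex of left $R$-modules whose cohomology consists of $Q$-modules. Then $Y \simeq Q \otimes_R Y$, so $Y$ is a direct sum of shifts of $S_P$.

This applies to $R \star Q$. Indeed, its cohomology is $\mathrm{Tor}^U_*(R,R) \otimes_R Q$, which is covered by Lemma \ref{torsion}(1). Since $H^0(R \star Q) = Q$, the module $S_P$ is a direct summand of $R \star Q$.

Since $M \star R \simeq R \star M$, the cohomology of $M \star R$ is killed by $P$ on both sides. By Lemma \ref{torsion}(1), the modules
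\[H^i(M \star Q) = H^i(M \star R) \otimes_R Q\]
are $Q$-modules. The same then holds for the cohomology of the summand $M \star S_P$, and hence for that of
\[Y := M \star R \star Q \simeq R \star M \star Q.\]
The second expression is a complex of left $R$-modules, so $Y$ is a direct sum of shifts of $S_P$.

Finally, $Y' := M \star S_P$ is a retract of $Y$. The composites $H^i(Y')[-i] \to H^i(Y)[-i] \to Y \to Y'$ identify $Y'$ with the direct sum of its shifted cohomology modules.
\end{proof}

\subsection{Detection of Bounded Objects}

\begin{Proposition}\label{detect}
Let $M \in \ZZ_{G,\Omega}$ have bounded cohomology, and let $I \subseteq U$ be an ideal with $M \star (U/I) \neq 0$. Then $M \star S_P \neq 0$ for some prime $P \supseteq I$.
\end{Proposition}

\begin{proof}
Choose $P \supseteq I$ maximal among the ideals with $M \star (U/P) \neq 0$. Suppose that $I_1 I_2 \subseteq P$ for ideals $I_1, I_2 \supsetneq P$. Then $U/P$ is an extension of $U/I_2$ by the left $U/I_1$-module $I_2/P$, which contradicts \eqref{kill}. So $P$ is prime.

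The complex $Y := M \star R \simeq R \star M$ is nonzero, and it is bounded because $U$ has finite global dimension. Let $B$ be a nonzero finitely generated subbimodule of its lowest cohomology. Computing morphisms of right $U$-modules, we have
\[0 \neq \RHom(B, Y) \simeq Y \star \RHom(B, U).\]

Suppose that $M \star S_P = 0$. Then $B \otimes_R Q = 0$, so by Lemma \ref{torsion}(2) the left annihilator $I'$ of $B$ strictly contains $P$. The complex $\RHom(B,U)$ is bounded. Its cohomology modules $E^i$ are Harish-Chandra bimodules, as one sees by resolving $B$ by bimodules $V \otimes U$, and they satisfy $E^i I' = 0$. By the maximality of $P$ and \eqref{kill},
\[Y \star E^i \simeq R \star M \star E^i \simeq R \star E^i \star M = 0.\]
Hence $Y \star \RHom(B,U) = 0$, a contradiction.
\end{proof}

\section{The Idempotent of a Central Character}\label{chars}

\subsection{Orthogonality and Countability}

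\begin{Definition}
For $x \in \td(\Omega)$ with $\We$-orbit $[x]$, let $e_x := e_\mathcal{S}$, where $\mathcal{S} = \{R_{x'} : x' \in [x]\}$.
\end{Definition}

The object $e_x$ is defined over $k(x)$, and $\sigma(e_x) \simeq e_{\sigma x}$ for $\sigma \in \Aut(\Omega/k)$. By \eqref{kill}, it acts as the identity on any left module with a finite filtration by $R_{x'}$-modules, $x' \in [x]$. In particular $e_x \neq 0$.

\begin{Lemma}\label{orth}
If $[x] \neq [y]$, then $e_x \star e_y = 0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{idem}(1) and (2), it suffices to show that $R_{x'} \star (V \otimes R_{y'}) = 0$ for all $x' \in [x]$, $y' \in [y]$ and $V$. After filtering $V$, we may assume that it is a representation of $L$. The complex $U(\mathfrak{l}) \star (V \otimes R_{y'})$ then has homology $H_*(\mathfrak{u}) \otimes V \otimes R_{y'}$. By (U2), this is killed by an ideal of $Z_\Omega$ coprime to $\m_{x'}$. The claim follows from (U1).
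\end{proof}

\begin{Proposition}\label{countable}
Let $(c_j)_{j \in J}$ be compact objects of $\ZZ_{G,\Omega}$ with $c_j \star c_{j'} = 0$ for $j \neq j'$. For each $x \in \td(\Omega)$, only countably many $j$ satisfy $e_x \star c_j \neq 0$.
\end{Proposition}

\begin{proof}
If $e_x \star c_j \neq 0$, then $c_j \star R_{x'} \neq 0$ for some $x' \in [x]$. By (H2) and Proposition \ref{detect}, we have $c_j \star S_P \neq 0$ for a prime $P$ coming from $R_{x'}$. By (U3), the rings $R_{x'}$ with $x' \in [x]$ have countably many primes in total. By Proposition \ref{schur}, each prime occurs for at most one $j$.
\end{proof}

\subsection{Supports for Reductive Groups}\label{reductivecase}
For the rest of this section, $G$ is reductive.

\begin{Lemma}\label{support}
Let $K$ be a small field and let $M \in \ZZ_{G,K}$ be nonzero. Then $e_x \star M \neq 0$ for some $x \in \td(\Omega)$.
\end{Lemma}

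\begin{proof}
A nonzero complex over a commutative Noetherian ring has a nonzero derived fiber at some residue field \cite[Section 2]{Nee}. Apply this to $M$ as a complex of right $Z_K$-modules, and embed the residue field in $\Omega$ over $K$. This gives a point $x$ with $M \star R_x \simeq M \otimes^{\mathbb{L}}_{Z_K} \Omega \neq 0$.
\end{proof}

\begin{Lemma}\label{generic}
Let $\eta: \one \to f$ be a morphism in $\ZZ_G$ such that $f \neq 0$ and $\eta \star f$ is an isomorphism. Then $e_x \star f \neq 0$ for generic $x$.
\end{Lemma}

\begin{proof}
If $H^0(\eta) = 0$, then $\eta$ is null as a map of complexes of right $U$-modules, since its source is free. The isomorphism $\eta \star f$ is then zero on cohomology, which forces $f = 0$. So $H^0(\eta) \neq 0$.

The delta module is a simple $\D$-module, so $U \to H^0(f)$ is injective. Therefore $f \otimes_Z \mathrm{Frac}(Z) \neq 0$, which means that $f \star R_x \neq 0$ for generic $x$.
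\end{proof}

\begin{Lemma}\label{indec}
Let $x \in \td(\Omega)$.
\begin{enumerate}
\item For $x', x'' \in [x]$, there is a nonzero finitely generated Harish-Chandra bimodule $C$ which is a left $R_{x'}$-module and a right $R_{x''}$-module.
\item The object $e_x$ is indecomposable.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), we may assume that $x' = x'' + \nu$ with $\nu \in X$. Choose a representation $V$ having $\nu$ as a weight, and set
\[C := (V \otimes R_{x''})/\m_{x'}(V \otimes R_{x''}).\]
The module $V \otimes \Delta(x'')$ has $\Delta(x')$ as a subquotient, so it has a nonzero summand on which $\m_{x'}$ acts nilpotently. Hence $H^0(C \star \Delta(x'')) \neq 0$.

For (2), suppose that $e_x \simeq M \oplus M'$. The bimodule $R_{x'} \simeq e_x \star R_{x'}$ is indecomposable by (U1), so each $R_{x'}$ is killed by $M$ or by $M'$.

Suppose that $M \star R_{x'} = 0$ and $M' \star R_{x''} = 0$ for some $x', x'' \in [x]$. With $C$ as in (1), we get $M \star C = 0$ and $M' \star C \simeq C \star M' = 0$ from \eqref{kill}. This contradicts $e_x \star C \simeq C$. So one summand, say $M$, kills every $R_{x'}$. By Lemma \ref{idem}, $M \simeq e_x \star M = 0$.
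\end{proof}

\subsection{Zero Divisors}

\begin{Definition}
There are \emph{zero divisors at} $x$ if there exist $M, M' \in \ZZ_{G,\Omega}$ with
\[e_x \star M \neq 0, \qquad e_x \star M' \neq 0, \qquad e_x \star M \star M' = 0.\]
\end{Definition}

\begin{Proposition}\label{zerodiv}
Let $x \in \td(\Omega)$.
\begin{enumerate}
\item If no root is integral for $x$, then there are no zero divisors at $x$.
\item If exactly one pair of roots $\pm\alpha$ is integral for $x$, then there are zero divisors at $x$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) For $x' \in [x]$, the ring $R_{x'}$ is simple by (U3). Let $S_{x'}$ be the simple module over its quotient ring. By Lemma \ref{torsion}(2), no nonzero Harish-Chandra bimodule over $R_{x'}$ is torsion. So for every $M \in \ZZ_{G,\Omega}$, bounded or not,
\begin{equation}\label{simplecase}
M \star R_{x'} \neq 0 \quad \Longleftrightarrow \quad M \star S_{x'} \neq 0.
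\end{equation}

Suppose that $e_x \star M \neq 0$. Then $M \star S_{x''} \neq 0$ for some $x'' \in [x]$. Take $C$ as in Lemma \ref{indec}(1), with $x' = x$. Since $C$ is finitely generated on the left, if it were torsion on the right it would be killed by a nonzero ideal of $R_{x''}$. This is impossible, so $C \star S_{x''} \neq 0$.

Proposition \ref{schur} now gives $C \star M \star S_{x''} \neq 0$. Hence $M \star C \neq 0$, and so $M \star R_x \neq 0$ by \eqref{kill}. Thus $e_x \star M \neq 0$ implies $M \star S_x \neq 0$. The converse holds by \eqref{simplecase}. Claim (1) follows from the last assertion of Proposition \ref{schur}.

(2) After moving $x$ in its orbit, we may assume that $\alpha$ is simple and that $n := \langle x, \alpha^\vee \rangle$ is positive. Put
\[N := \Delta(x)/\Delta(s_\alpha x) \neq 0.\]
Let $\omega$ be the fundamental weight for $\alpha$, extended by zero on the center of $\mathrm{Lie}(G)$. Let $E$ be the irreducible module of highest weight $n\omega$, and put $x_0 := x - n\omega$. Then $\langle x_0, \alpha^\vee \rangle = 0$. Consider the nonzero finitely generated bimodule
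\[B := (E \otimes U) \star R_{x_0} \star (E^* \otimes U).\]
Its adjoint action is the one on $E \otimes R_{x_0} \otimes E^*$. This integrates to $G$, even if $E$ does not. Let $e \to \one \to f$ be the triangle attached to $\{B\}$. Since $e \star f = 0$, it suffices to show that $e_x \star e$ and $e_x \star f$ are nonzero.

For each weight $\nu$ of $E$, the point $x_0 + \nu$ differs from $x$ by an element of the root lattice. By (U2), $e_x \star B \simeq B \neq 0$. So $e_x \star e \neq 0$.

Next, let $E' = E^* \otimes V$ for a finite dimensional representation $V$ of $G$. The weights of $E'$ are $W$-invariant, so in the Grothendieck group of category $\mathcal{O}$ we have
\[[E' \otimes N] = \sum_\nu \dim E'_\nu \, \big([\Delta(x+\nu)] - [\Delta(s_\alpha(x+\nu))]\big).\]
If $x + \nu \in W x_0$, then $\langle x + \nu, \beta^\vee \rangle = 0$ for some root $\beta$. This root is integral for $x$, so $\beta = \pm\alpha$, and the corresponding term vanishes. Thus $E' \otimes N$ has no component with central character $x_0$.

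It follows that $B \star (V \otimes N) = 0$ for all $V$. By Lemma \ref{idem}(1), $e \star N = 0$. Hence $e_x \star f \star N \simeq N \neq 0$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{points} and \ref{forms}}\label{proofs}
Let $G$ be connected reductive of rank $r$, let $H$ be connected affine, and let $F: \ZZ_G \to \ZZ_H$ be a monoidal equivalence. We use the letter $x$ for points of $\td_G(\Omega)$ and $y$ for points of $\td_H(\Omega)$. Write
\[x \sim y \quad \text{if} \quad F(e_x) \star e_y \neq 0.\]
This relation depends only on the two orbits and is invariant under $\Aut(\Omega/k)$.

\subsection{Fields of Definition}

\begin{Proposition}\label{fields}
If $x \sim y$, then $k(x)$ and $k(y)$ have the same algebraic closure in $\Omega$.
\end{Proposition}

\begin{proof}
Suppose that $y$ is not algebraic over $k(x)$. Then it has uncountably many conjugates under $\Aut(\Omega/k(x))$. Since $\We_H$ is countable, we obtain uncountably many distinct orbits $[y_j]$ with $x \sim y_j$.

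By Lemma \ref{idem}(3), there are compact objects $c_j \simeq e_{y_j} \star c_j$ with $F(e_x) \star c_j \neq 0$. By Lemma \ref{orth}, $c_j \star c_{j'} = 0$ for $j \neq j'$. The compact objects $F^{-1}(c_j)$ contradict Proposition \ref{countable}.

This argument does not use that $G$ is reductive, so it also applies with $G$ and $H$ exchanged.
\end{proof}

\subsection{Reductivity of $H$}

\begin{Proposition}\label{reductive}
The group $H$ is reductive of rank $r$.
\end{Proposition}

\begin{proof}
By Kashiwara's lemma, the graded endomorphism ring of the unit of $\ZZ_H$ is the cohomology ring of $BH$. This is a polynomial ring whose dimension is the rank of $H$. So $H$ has rank $r$.

Choose a generic $y$. Lemma \ref{support}, applied to $F^{-1}(e_y)$, gives a point $x$ with $x \sim y$. By Proposition \ref{fields}, $x$ is generic. In particular, no root is integral for $x$.

Let $e \to \one \to f$ be the triangle in $\ZZ_H$ attached to the bimodule $U/\mathfrak{u}U$, where $U$ and $\mathfrak{u}$ refer to $H$. By Lemma \ref{idem}(1), $\mathfrak{u}$ acts locally nilpotently on the left of the cohomology of $e$. Suppose that $\mathfrak{u} \neq 0$. Its left action on $U$ is not locally nilpotent, so $f \neq 0$. By Lemma \ref{generic},
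\[e_x \star F^{-1}(f) \neq 0.\]
We also have $e_x \star F^{-1}(e_y) \neq 0$. On the other hand, $f$ kills every $U/\mathfrak{u}U$-module, so $f \star e_y = 0$. Thus there are zero divisors at $x$, contrary to Proposition \ref{zerodiv}(1).
\end{proof}

From now on, the roles of $G$ and $H$ are symmetric.

\subsection{Proof of Theorem \ref{points}(1)}
Fix $x$, and let $K$ be the algebraic closure of $k(x)$. Let $M \in \ZZ_{H,K}$ be the cofiber of the map
\[\bigoplus_{[y] \in \td_H(K)/\We_H} e_y \star F(e_x) \longrightarrow F(e_x).\]
By Lemma \ref{orth}, $e_y \star M = 0$ for $y \in \td_H(K)$. For all other $y \in \td_H(\Omega)$, we have $e_y \star F(e_x) = 0$ by Proposition \ref{fields}, and again $e_y \star M = 0$. So $M = 0$ by Lemma \ref{support}.

Since $F(e_x)$ is indecomposable by Lemma \ref{indec}(2), exactly one orbit $[y]$ satisfies $x \sim y$, and $F(e_x) \simeq e_y \star F(e_x)$. By symmetry, $\sim$ is the graph of a bijection $\varphi$, and
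\[F(e_x) \simeq e_y \star F(e_x) \simeq e_y.\]
Uniqueness follows from Lemma \ref{orth}. \qed

\medskip

The bijection $\varphi$ commutes with $\Aut(\Omega/k)$. Moreover, if $\varphi[x] = [y]$, then there are zero divisors at $x$ if and only if there are zero divisors at $y$.

\subsection{Linearity at Generic Points}

\begin{Proposition}\label{affine}
There is an affine linear isomorphism $a: \td_G \to \td_H$ over $k$ such that $a \We_G a^{-1} = \We_H$ and $\varphi[x] = [a(x)]$ for all generic $x$.
\end{Proposition}

\begin{proof}
Fix a generic $x$ and choose $y \in \varphi[x]$. Let $Y \subseteq \td_G \times \td_H$ be the irreducible closed $k$-subvariety with generic point $(x,y)$. By Proposition \ref{fields}, $\dim Y = r$. Let $\Gamma \subseteq \We_G \times \We_H$ be the stabilizer of $Y$.

Given $\gamma \in \We_G$, choose $\sigma \in \Aut(\Omega/k)$ with $\sigma x = \gamma x$. Then $[\sigma y] = \varphi[\sigma x] = [y]$, so $\sigma y = \gamma' y$ for some $\gamma' \in \We_H$. The point $(\gamma x, \gamma' y) = \sigma(x,y)$ is generic on $Y$, so $(\gamma, \gamma') \in \Gamma$. Thus $\Gamma$ surjects onto $\We_G$, and by symmetry onto $\We_H$.

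The subgroup $\Gamma_0 := \Gamma \cap (X_G \times X_H)$ has finite index in $\Gamma$. Its projections therefore have finite index in $X_G$ and $X_H$. So its $k$-linear span $E$ surjects onto both $\td_G$ and $\td_H$. In characteristic zero, $\Gamma_0$ is Zariski dense in $E$, so translation by $E$ preserves $Y$.

Since $\dim E \geq r = \dim Y$, the variety $Y$ is a coset of $E$ and both projections are isomorphisms. Hence $Y$ is the graph of an affine linear isomorphism $a$. The condition $(\gamma, \gamma') \in \Gamma$ says that $a\gamma = \gamma' a$, which gives $a \We_G a^{-1} = \We_H$. Finally, $y = a(x)$, and all generic points are conjugate to $x$.
\end{proof}

We write $a_0$ for the linear part of $a$.

\subsection{Specialization}

\begin{Proposition}\label{special}
If $r \geq 2$, then $\varphi[x'] = [a(x')]$ for every $x' \in \td_G(\Omega)$.
\end{Proposition}

\begin{proof}
Choose $v \in \td_G(\Omega)$ with coordinates algebraically independent over $k(x')$. Let $K$ be the algebraic closure of $k(x', v)$, and choose $t \in \Omega$ transcendental over $K$. The point $x := x' + tv$ is generic, so $\varphi[x] = [a(x)]$. Let $D \subset \td_{H,K}$ be the line through $a(x')$ with direction $a_0(v)$. It contains $a(x)$.

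Write $\varphi[x'] = [y']$. We claim that $[y']$ meets $D(\Omega)$. Suppose not.

For $\gamma \in \We_H$, let $J_\gamma$ be the ideal of the image of $\gamma D$ in the spectrum of the center of $U(\mathrm{Lie}\,H)_K$. Let $e \to \one \to f$ be the triangle in $\ZZ_{H,K}$ attached to the bimodules $U/J_\gamma U$. Each $R_y$ with $y \in [a(x)]$ is a quotient of one of them over $\Omega$, so $f \star e_{a(x)} = 0$. By (U2) and our supposition,
\[(U/J_\gamma U) \star (V \otimes R_y) = 0 \qquad \text{for all } y \in [y'] \text{ and all } V.\]
So $e \star e_{y'} = 0$ by Lemma \ref{idem}.

Applying $F^{-1}$ to $\one \to f$, we obtain a morphism $\eta: \one \to b$ in $\ZZ_{G,K}$ such that
\[b \star e_x = 0 \qquad \text{and} \qquad \eta \star e_{x'} \text{ is an isomorphism.}\]

Now let $U$ and $Z$ refer to $G$ over $K$. Let $J \subseteq \m$ be the kernels of evaluation of $Z$ at $x$ and at $x'$. We have
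\[(b \star U/JU) \otimes_{Z/J} \Omega \simeq b \star R_x = 0.\]
So the image of $1$ under $U/JU \to H^0(b \star U/JU)$ is killed on the right by some $z \in Z \setminus J$.

For each $n$, the bimodule $B_n := U/(J + \m^n)U$ is a finite extension of copies of $U/\m U$. Hence $\eta \star B_n$ is an isomorphism. By naturality for the projection $U/JU \to B_n$, the element $z$ kills $1 \in B_n$. Since $U$ is free over $Z$, this says that $z \in J + \m^n$. Krull's intersection theorem in the domain $Z/J$ gives $z \in J$, a contradiction. This proves the claim.

We may therefore take $y' = a(x') + s\, a_0(v)$ with $s \in \Omega$. By Proposition \ref{fields}, $y'$ is algebraic over $k(x')$. If $s \neq 0$, then the ratios of the coordinates of $v$ are algebraic over $k(x')$. This is impossible for $r \geq 2$, so $y' = a(x')$.
\end{proof}

\subsection{Proofs of Theorem \ref{points}(2) and Theorem \ref{main}}
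Suppose that $r \geq 2$. It remains to show that $a_0$ is an isomorphism of root data. The lattice $X$ is the subgroup of translations in $\We$, and $W$ is the group of linear parts. So Proposition \ref{affine} gives
\[a_0(X_G) = X_H, \qquad a_0 W_G a_0^{-1} = W_H.\]

Call $\{\langle \cdot, \alpha^\vee \rangle = n\}$, for a root $\alpha$ and $n \in \Z$, a \emph{root hyperplane}. Let $x$ be a generic point of a root hyperplane $\Pi$ for $G$. The only roots integral for $x$ are $\pm\alpha$, so there are zero divisors at $x$ by Proposition \ref{zerodiv}(2). By Proposition \ref{special}, there are zero divisors at $a(x)$. By Proposition \ref{zerodiv}(1), $a(x)$ lies on a root hyperplane for $H$, which must be $a(\Pi)$. By symmetry, $a$ identifies the two arrangements.

The differences of points on root hyperplanes parallel to $\ker \alpha^\vee$ form the set $\{v : \langle v, \alpha^\vee \rangle \in \Z\}$. This set determines $\alpha^\vee$ up to sign. Hence $a_0$ identifies the coroots of $G$ with those of $H$. The reflection $s_\alpha$ is the only nontrivial element of $W$ fixing $\ker \alpha^\vee$ pointwise, and the formula $s_\alpha(v) = v - \langle v, \alpha^\vee \rangle \alpha$ then determines $\alpha$. So $a_0$ is an isomorphism of root data. This proves Theorem \ref{points}(2).

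For Theorem \ref{main}, we know from Proposition \ref{reductive} that $H$ is reductive of rank $r$. If $r \geq 2$, then $G \cong H$ by the isomorphism theorem for reductive groups. If $r = 0$, both groups are trivial.

If $r = 1$, each group is $\mathbb{G}_m$, $\mathrm{SL}_2$ or $\mathrm{PGL}_2$. By Proposition \ref{zerodiv}, the number of orbits at which there are zero divisors is respectively $0$, $1$ and $2$. Indeed, in the last two cases the coroot identifies the points in question with $\Z$, and identifies $X$ with $\Z$ and $2\Z$ respectively. The bijection $\varphi$ preserves this number, so $G \cong H$. \qed

\subsection{Proof of Theorem \ref{forms}}
Let $k$ be an algebraic closure of $k_0$. By Theorem \ref{main}, $H_k \cong G_k$. The group $\Aut(\Omega/k_0)$ acts on the based root data of $G$ and $H$, and diagonally on $\td(\Omega) = X \otimes \Omega$. The Harish-Chandra isomorphism is equivariant for this action. Since $F$ is defined over $k_0$, so is $\varphi$, in the sense that it commutes with $\Aut(\Omega/k_0)$.

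Thus for $\sigma \in \Aut(\Omega/k_0)$, the affine maps $a$ and $\sigma a \sigma^{-1}$ send a generic point into the same orbit. Both are defined over $k$, so they differ by an element of $\We_H$. Taking linear parts gives
\[\sigma a_0 \sigma^{-1} \in W_H\, a_0.\]

If $r \geq 2$, or if $G$ is a torus, then $a_0$ is an isomorphism of root data. After composing with an element of $W_H$, we may assume that it preserves positive roots. Then so does $\sigma a_0 \sigma^{-1}$, and hence $\sigma a_0 \sigma^{-1} = a_0$. The based root data are therefore isomorphic with their Galois actions, which says that $H$ is an inner form of $G$. In the remaining case $G_k$ is $\mathrm{SL}_2$ or $\mathrm{PGL}_2$, and all of its forms are inner.

Conversely, if $G$ is adjoint, each inner form $H$ is the automorphism group of a $G$-torsor $\mathcal{P}$ over $k_0$. Then $\D(\mathcal{P})$ is an invertible $(\D(H), \D(G))$-bimodule, with inverse given by the opposite bitorsor. \qed

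\end{document}
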